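\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\begin{center}
{\LARGE\textbf{Optimal symplectic embeddings of polydisks\\[3pt]
in toric domains with a flat side}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stretch a convex lattice polygon horizontally and consider the corresponding
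convex toric domain in $\C^2$. We find the exact length of the longest polydisk
of width $1/k$ that embeds in it, for every $k$, as soon as the stretch exceeds
an explicit bound. The answer is a count of interior lattice points.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P(a,w)=\{\pi|z_1|^2\le a,\ \pi|z_2|^2\le w\}\subset\C^2$ be the polydisk of
length $a$ and width $w$. It is an old problem to find the longest polydisk of a
given width that embeds symplectically in a given domain. Schlenk \cite{Sch}
iterated the folding construction of Lalonde and McDuff \cite{LM}, and showed
that thin polydisks fill any target up to an arbitrarily small fraction of its
volume.

Exact answers are scarce. Hind and Lisi \cite{HL} found the smallest ball
containing $P(2,1)$. Hutchings \cite{Beyond} introduced a criterion which shows
that inclusions of short polydisks in balls, integral ellipsoids and certain
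polydisks are optimal, and that one fold gives the best embedding of $P(a,1)$ in
a ball for $2\le a\le 12/5$. Christianson and Nelson \cite{CN} extended this to
$a\le(5+\sqrt7)/3$. Further cases are treated in \cite{DNNWY,MST,Coy,HZ}. As far
as we are aware, the optimal embeddings of polydisks in these papers involve at
most one fold. Here we solve the problem for a class of targets in which the
polydisk has to be laid down in arbitrarily many layers.

Call a compact convex set $\Omega\subset\R^2_{\ge0}$ a \emph{lower set} if
$(x,y)\in\Omega$ implies $[0,x]\times[0,y]\subset\Omega$. When $\Omega$ has
positive area, it defines the convex toric domain
\[
X_\Omega=\{z\in\C^2 : (\pi|z_1|^2,\pi|z_2|^2)\in\Omega\},
\qquad \vol(X_\Omega)=\area(\Omega).
\]
We write $X\preceq X_\Omega$ if $X$ embeds symplectically in $X_{\lambda\Omega}$
for every $\lambda>1$. A \emph{lower polygon} is a lower set which is the convex
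hull of its lattice points. It may be a point or a segment. For $s\ge0$ put
\[
\Omega[s]=\Omega+[0,s]\times\{0\}.
\]
Thus $\Omega[s]$ is $\Omega$ stretched horizontally by $s$, and it has a flat
top side. Our main result is the following.

\begin{theorem}\label{main}
Let $\Lambda$ be a lower polygon of positive area whose only highest point is
$(0,Q)$. Let $I$ and $B$ be the numbers of its interior and boundary lattice
points. If $s\ge\max(Q,B/2)$, then
\[
P(a,1)\preceq X_{\Lambda[s]}\quad\Longleftrightarrow\quad a\le I+Qs .
\]
If $\Lambda$ is a triangle whose legs have coprime lengths, the same holds for
all $s\ge1$.
\end{theorem}

The condition $s\ge\max(Q,B/2)$ survives the replacement of $(\Lambda,s)$ by
$(k\Lambda,ks)$. Pick's formula therefore gives exact answers, in one fixed
target, for polydisks of unbounded aspect ratio.

\begin{corollary}\label{allk}
For $\Lambda$ as above, $s\ge\max(Q,B/2)$ and every integer $k\ge1$,
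\[
P(a,1/k)\preceq X_{\Lambda[s]}\quad\Longleftrightarrow\quad
a\le k\vol(X_{\Lambda[s]})-\frac B2+\frac1k .
\]
\end{corollary}

For example, let $X$ be the intersection of the ball $\{\pi|z|^2\le c\}$ with the
cylinder $\{\pi|z_2|^2\le n\}$, where $n$ is a positive integer and $c\ge5n/2$.
Then $P(a,1)\preceq X$ if and only if $a\le nc-(n^2+3n-2)/2$.

When the flat side is the only rational part of the boundary, we can treat all
small widths, up to an error tending to zero. Let
$\ell_\Omega(w)=\sup\{a:P(a,w)\preceq X_\Omega\}$, and let $\{\cdot\}$ denote the
fractional part.

\begin{theorem}\label{osc}
Let $\Omega_0$ be a lower set of width $p>0$ and height $q>0$ whose boundary,
away from the axes, contains no segment of rational or infinite slope. Let
$\Omega=\Omega_0[s]$ with $s>0$. Then, as $w\to0$,
\[
\ell_\Omega(w)=\frac{\vol(X_\Omega)}{w}-\frac{p+q}{2}-s\Big\{\frac qw\Big\}+o(1).
\]
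\end{theorem}

This applies, for instance, to an irrational ellipsoid truncated by a cylinder.
The second term has no limit. It oscillates around $-(p+s+q)/2$, and $p+s+q$ is
the value given by the formula of \cite{Ruelle} for the Ruelle invariant of a
toric domain.

To build the embeddings, we place one unit square below and to the left of each
interior lattice point. The rows of the resulting Young diagram carry the layers
of the polydisk. We triangulate the rest of the polygon, and use the triangles to
join the layers without spending any of their length. For the obstruction we use
embedded contact homology (ECH). Positivity of intersections with cylinders over
Reeb orbits forces the polygon at the negative end of a holomorphic curve to lie
inside the polygon at its positive end. This lets us follow a sequence of lattice
polygons, growing one point at a time, through the cobordism map of an embedding.

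\begin{remark}
The idea of joining layers by thin tubes comes from folding \cite{LM,Sch}, and
that of cutting an angle coordinate open from Traynor \cite{Tr}. Hutchings and
Sullivan \cite{HS} showed that in the ECH of $T^3$ holomorphic curves shrink
polygons, and that the $U$ map rounds the corner selected by its base point. See
\cite{Choi,HRWY} for other toric manifolds. Lemmas \ref{linking} and
\ref{tower} are versions of these facts, with the short proofs that suffice here.
\end{remark}

\begin{remark}
The ball itself is not covered by our theorems. Propositions \ref{construction}
and \ref{obstruction} apply to it, but the two bounds do not agree there.
\end{remark}

We construct the embeddings in section \ref{sec:con}. Section \ref{sec:ech}
collects what we need from ECH, and proves the statement on positivity of
intersections. In section \ref{sec:proof} we derive the obstruction and prove
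Theorem \ref{main}. Theorem \ref{osc} is proved in section \ref{sec:osc}.

\section{Lattice polygons and polydisks}\label{sec:con}

The goal of this section is the following statement. It needs no assumption on
$s$ or on the top of the polygon.

\begin{proposition}\label{construction}
Let $\Lambda$ be a lower polygon of positive area and height $Q$, with $I$
interior lattice points. Let $s\ge0$ and $I+Qs>0$. Then
$P(I+Qs,1)\preceq X_{\Lambda[s]}$.
\end{proposition}

We work in $M=\R^2\times\R^2/\Z^2$, with
$\omega=dx\wedge d\theta_1+dy\wedge d\theta_2$. Action-angle coordinates identify
the part of $M$ over $\Omega\cap\R^2_{>0}$ with a subset of $X_\Omega$.

Fix a closed smooth convex disc $D\subset(0,1)^2$, with coordinates
$z=(r,\vartheta)$ and area form $\omega_D=dr\wedge d\vartheta$, which is invariant
under $\iota(r,\vartheta)=(1-r,1-\vartheta)$. Its area can be taken arbitrarily
close to $1$.

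\begin{definition}
A \emph{block} is a symplectic embedding $\varphi:S\times D\to M$, where $S$ is a
compact annulus with an area form, which extends to a slightly larger annulus.
Its \emph{length} is the area of $S$. Its two \emph{faces} are the images of
$C\times D$, for $C$ a boundary circle of $S$.

A \emph{tube} is an embedding $\psi:[0,1]\times D\to M$ with
$\psi^*\omega=\omega_D$. Its end $i\in\{0,1\}$ is \emph{attached} to a face if
$\psi$ is transverse to the face there, and
$\psi(i,z)=\varphi(c(z),z)$ or $\psi(i,z)=\varphi(c(z),\iota z)$ for a smooth map
$c:D\to C$.
\end{definition}

\begin{lemma}\label{glue}
Consider finitely many disjoint blocks and finitely many disjoint tubes. Suppose
that each tube is attached to blocks at both ends and meets the blocks nowhere
else, and that the union of the blocks and tubes is connected. Then every
neighbourhood of this union contains a symplectic copy of $P(a,w)$, whenever $a$
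is less than the total length of the blocks and $w<\area(D)$.
\end{lemma}

\begin{proof}
Discard tubes until the graph formed by the blocks and tubes is a tree. After
composing some of the maps with $\iota$, all attachments have the form
$\psi(i,z)=\varphi(c(z),z)$. Choose closed convex discs
$D'\subset\operatorname{int}D_1$ and $D_1\subset\operatorname{int}D$ with
$\area(D')>w$, and a point $z_0\in D'$.

We first straighten the tubes near their ends. Near a face we have coordinates
$(\sigma,c,z)$ in which $\omega=d\sigma\wedge dc+\omega_D$ and the block is
$\{\sigma\le0\}$. For small $\delta$, the collar
$\{0<\sigma\le\delta,\ z\in D_1\}$ misses all blocks, and it meets the tubes in
disjoint graphs $c=K_j(\sigma,z)$. Let $\chi=\chi(\sigma)\in[0,1]$ vanish near
$0$ and equal $1$ near $\delta$. Replace $K_j$ by
\[
\widetilde K_j(\sigma,z)=K_j\big(\chi\sigma,\ \chi z+(1-\chi)z_0\big).
\]
The new graphs are still disjoint, and they have the form $\{c=\mathrm{const}\}$
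near the face. Along a characteristic of such a graph, $z$ moves by the
Hamiltonian flow of $\pm\widetilde K_j(\sigma,\cdot)$, with $\sigma$ as time. The
$z$-derivatives of $\widetilde K_j$ are bounded independently of $\delta$. Hence
following the characteristics of a modified tube from one end to the other gives
an area preserving map, defined on a fixed neighbourhood of $D'$, at distance
$O(\delta)$ from the identity.

Start with $D'$ in one block and transport it along the tree by these maps. For
small $\delta$ it stays inside $D_1$, and we use the transport to reparametrize
each block and each tube. Let $G$ be the union of the annuli and of one arc for
each tube. We obtain an embedding of $G\times D'$ which is symplectic over the
annuli and pulls $\omega$ back to $\omega_D$ over the arcs. Near the ends of each
arc it is the restriction of a symplectic embedding of an enlarged annulus times
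$D'$.

By the neighbourhood theorem for hypersurfaces, applied relative to these ends,
the embedding extends symplectically over a thin strip around each arc. We have
thus embedded $\Sigma\times D'$, where $\Sigma$ is a connected surface with
boundary containing all the annuli. Such a surface contains a closed disc of any
area less than its own.
\end{proof}

The blocks and tubes we use are linear in the action-angle coordinates.

\medskip
\noindent\emph{Blocks over parallelograms.}
Let $b\in\R^2$, let $u\in\Z^2$ be primitive, and let $v\in\R^2$ be any vector not
parallel to $u$. Consider
\begin{equation}\label{block}
\{(b+ru+\sigma v,\ \theta):\ 0\le\sigma\le1,\ (r,\vartheta)\in D,\
\langle u,\theta\rangle=\vartheta \bmod 1\}.
\end{equation}
Complete $u$ to a basis $(u,u')$ of $\Z^2$ and write $v=\alpha u+\beta u'$. With
$c=\alpha\vartheta+\beta\langle u',\theta\rangle\in\R/\beta\Z$, we have
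$\omega=dr\wedge d\vartheta+d\sigma\wedge dc$. So \eqref{block} is a block, and
its length $|\beta|$ is the area of the parallelogram spanned by $u$ and $v$.
Replacing $(b,u)$ by $(b+u,-u)$ gives the same set, with the coordinate $z$
replaced by $\iota z$.

\medskip
\noindent\emph{Tubes over triangles.}
Let $T$ be a triangle with vertices $b$, $b+u$, $b+u'$, where $(u,u')$ is a basis
of $\Z^2$. Define
\begin{equation}\label{tube}
\psi(t,r,\vartheta)=\big(b+r(1-t)u+rtu',\ \theta\big),\qquad
\langle u,\theta\rangle=\langle u',\theta\rangle=\vartheta\bmod1 .
\end{equation}
Then
$\psi^*\omega=d(r(1-t))\wedge d\vartheta+d(rt)\wedge d\vartheta=\omega_D$, so
$\psi$ is a tube. Its projection to $\R^2$ lies in $T$, avoids the vertices, and
meets $\partial T$ only for $t=0,1$, on the two sides through $b$. Suppose that a
parallelogram is glued to one of these sides from outside $T$. Then $\psi$ is
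attached to the block \eqref{block} that has a face over this side.

Each vertex of $T$ gives such a tube, so any two sides of $T$ are joined by one.
The important point is that \emph{these three tubes are disjoint}. Indeed,
\eqref{tube} lies in $\{\theta\ne0,\ \langle u-u',\theta\rangle=0\}$, and $u-u'$
is the side opposite to $b$. Two different sides of $T$ form a basis of $\Z^2$,
so they both annihilate $\theta$ only if $\theta=0$.

\begin{proof}[Proof of Proposition \ref{construction}]
Write $\Lambda=\{0\le y\le Q,\ 0\le x\le F(y)\}$, where $F$ is continuous and
nonincreasing. For $1\le j\le Q$, let $m_j$ be the number of interior lattice
points of $\Lambda$ at height $j$. Then $m_1\ge\dots\ge m_Q=0$, we have
$\sum m_j=I$, and $m_j<F(j)$ for $j<Q$. Let $R$ be the closure of
\[
\Lambda\setminus\bigcup_{j=1}^Q\,[0,m_j]\times[j-1,j].
\]
This is a polygon with lattice vertices. Its interior is connected, because it
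meets each horizontal line at height $y\in(0,Q)$ in a nonempty interval ending at
$F(y)$. Each segment $\{m_j\}\times[j-1,j]$ lies in $\partial R$.

Triangulate $R$, using all its lattice points as vertices. Two sides of any
triangle then form a basis of $\Z^2$, and any two triangles are connected by a
sequence of triangles with common sides. Call $[-s,m_j]\times[j-1,j]$ the $j$-th
\emph{row}, and omit it if its area is zero. The right side of a row is a side of
exactly one triangle.

Now pull the triangles slightly apart: translate each by $\delta$ times its
barycentre, and translate each row together with its triangle. The two copies of
a common side of two triangles now span a thin parallelogram lying between them.
We take
\begin{itemize}
\item[-] the block \eqref{block} over each row, with $u=(0,1)$;
\item[-] the block \eqref{block} over each thin parallelogram, with $u$ along the
common side;
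\item[-] each tube \eqref{tube} that joins two sides which both carry blocks.
\end{itemize}

For small $\delta>0$ these satisfy the hypotheses of Lemma \ref{glue}. To see the
disjointness, note that at $\delta=0$ their projections to $\R^2$ are compact and
avoid the vertices of the triangulation. Distinct blocks then have disjoint
projections. The projection of a tube over $T$ can meet only those of the blocks
on the sides of $T$, and of the tubes over $T$ or over a triangle adjacent to
$T$. The tubes over $T$ are disjoint from each other, and they meet the blocks on
the sides of $T$ only at their ends. Adjacent triangles are separated when
$\delta>0$. The union is connected, because the triangles are connected through
common sides and any two sides of a triangle that carry blocks are joined by a
tube.

The total length of the blocks is at least $\sum_j(m_j+s)=I+Qs$. The whole
configuration lies over an arbitrarily small neighbourhood of a translate of
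$\Lambda[s]$. For any $\lambda>1$, we can therefore translate it into
$X_{\lambda\Lambda[s]}$. So $P(a,w)$ embeds in $X_{\lambda\Lambda[s]}$ for all
$a<I+Qs$, $w<1$ and $\lambda>1$. The proposition follows by rescaling.
\end{proof}

\section{Embedded contact homology}\label{sec:ech}

We use coefficients in $\Z/2$. A general reference for this section is
\cite{Notes}.

\subsection{Filtered ECH and cobordism maps}\label{sec:filtered}

Let $X\subset\C^2$ be a star-shaped domain whose boundary $Y$ is smooth and has
only nondegenerate Reeb orbits. The ECH chain complex of $Y$ is generated by
finite sets of embedded Reeb orbits with positive multiplicities, where
hyperbolic orbits have multiplicity one. It is graded by the ECH index and
filtered by the action.

Fix a generic compatible almost complex structure $J$ on $\R\times Y$. The
differential has degree $-1$ and counts $J$-holomorphic currents. For a generic
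point $\zeta\in Y$ there is a chain map $U_\zeta$ of degree $-2$, which counts
currents through $(0,\zeta)$. Both decrease the action. We write $ECH^L(Y)$ for
the homology of the subcomplex of action less than $L$. The map $U$ induced by
$U_\zeta$ on $ECH^L(Y)$ does not depend on $\zeta$.

The full homology $ECH(Y)$ is $\Z/2$ in each even degree $2k\ge0$, and vanishes
otherwise. In degree zero it is generated by the empty set, and
$U:ECH_{2k+2}\to ECH_{2k}$ is an isomorphism. The ECH capacity $c_k(X)$ is the
infimum of the $L$ for which $ECH^L_{2k}(Y)\to ECH_{2k}(Y)$ is onto. It is
monotone under symplectic embeddings, and extends to nonsmooth domains by
approximation.

\begin{theorem}[{\cite{HT}; \cite[Theorem 2.3 and its proof]{Quant};
\cite[\S1]{Notes}}]\label{cobordism}
Let $X_\pm$ be domains as above, with boundaries $Y_\pm$. A symplectic embedding
of $X_-$ in the interior of $X_+$ induces maps
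$\Phi:ECH^L(Y_+)\to ECH^L(Y_-)$ for all $L>0$. They commute with $U$ and with the
maps that increase $L$, and $\Phi[\emptyset]=[\emptyset]$.
\end{theorem}

\subsection{Convex generators}

For a lower set $\Gamma$, let $|\Gamma|$ be the number of its lattice points,
$x(\Gamma)$ its width, $y(\Gamma)$ its height, and
$h_\Gamma(n)=\max_{v\in\Gamma}\langle n,v\rangle$ its support function. For two
lower sets put
\[
A_\Omega(\Gamma)=\area(\Omega+\Gamma)-\area(\Omega)-\area(\Gamma).
\]
This is twice the mixed area. It is symmetric, and in each argument it is
monotone under inclusion and linear under Minkowski sums. In particular,
\begin{equation}\label{mixed}
A_\Omega(\Omega)=2\area(\Omega),\qquad
A_{\Omega[s]}(\Gamma)=A_\Omega(\Gamma)+s\,y(\Gamma).
\end{equation}
For a lower polygon $\Gamma$, the number $A_\Omega(\Gamma)$ is the
$\Omega$-action of \cite{Beyond}. If $n=(n_1,n_2)\in\Z^2_{>0}$ is primitive, we
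denote by $T_n$ the triangle with vertices $(0,0)$, $(n_2,0)$, $(0,n_1)$. It
satisfies $A_\Omega(T_n)=h_\Omega(n)$.

By the \emph{edges} of a lower polygon $\Gamma$ we mean those of its upper
boundary path, which runs from $(0,y(\Gamma))$ to $(x(\Gamma),0)$. A \emph{convex
generator} is a lower polygon with each edge labelled $e$ or $h$, where
horizontal and vertical edges are labelled $e$. Its \emph{index} is
\begin{equation}\label{index}
2(|\Gamma|-1)-\#\{\text{edges labelled }h\}.
\end{equation}
When no labels are specified, all labels are $e$.

\begin{theorem}[{\cite[Lemma 5.4 and its proof, Proposition 5.6]{Beyond}}]
\label{generators}
Let $X_\Omega$ be a convex toric domain.

(a) Given $\eps,L>0$, there is a domain $X$ as in section \ref{sec:filtered},
with $X_{(1-\eps)\Omega}\subset X\subset X_\Omega$, whose ECH generators of
action less than $L$ correspond bijectively to the convex generators with
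$A_\Omega<L$. The ECH index is \eqref{index}, and the action differs from
$A_\Omega$ by less than $\eps$.

An edge of lattice length $d$ and primitive outward normal $m$ contributes $d$
orbits, counted with multiplicity. For $m=(0,1)$ and $m=(1,0)$ the orbit is the
circle $z_1=0$ and $z_2=0$ respectively. Otherwise the orbits are curves of class
$m$ on the torus over the point where a strictly convex smoothing of
$\partial\Omega$ has normal $m$.

(b) We have
$c_k(X_\Omega)=\min\{A_\Omega(\Gamma):\Gamma\text{ a lower polygon},\
|\Gamma|\ge k+1\}$.
\end{theorem}

We identify convex generators with the corresponding ECH generators.

\subsection{Example}\label{sec:example}

For the polydisk $P(a,1)$ we have $\Omega=[0,a]\times[0,1]$, and hence
\begin{equation}\label{polyaction}
A_\Omega(\Gamma)=x(\Gamma)+a\,y(\Gamma).
\end{equation}
The only convex generators of height zero are the segments
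$e_k=[0,k]\times\{0\}$, with $k\ge0$. The generator $e_k$ has index $2k$ and
$A_\Omega(e_k)=k$, and $e_0$ is the empty set of orbits. Any other convex
generator that contains the segment $e_k$ and has $A_\Omega<a+k$ is again one of
these segments.

\subsection{Positivity of intersections}

\begin{lemma}\label{separate}
Let $\Gamma$ and $\Gamma'$ be lower polygons with $\Gamma'\not\subset\Gamma$.
Then $h_{\Gamma'}(n)>h_\Gamma(n)$ for all $n$ in a nonempty open subcone of
$\R^2_{>0}$. If moreover $\Gamma\subset\Gamma'$, then one can pass from $\Gamma$
to $\Gamma'$ through lower polygons, adding one lattice point at a time.
\end{lemma}

\begin{proof}
The inequality holds for some $n\in\R^2$ by convexity. Replacing a negative entry
of $n$ by zero does not change the support function of a lower set, and the
inequality is an open condition. For the second statement, take such an $n$ of
irrational slope. It attains its maximum on $\Gamma'$ at a single vertex, which
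is not in $\Gamma$. The convex hull of the other lattice points of $\Gamma'$ is a
lower polygon that contains $\Gamma$ and has one lattice point fewer. Now repeat.
\end{proof}

Fix a convex toric domain $X_\Omega$ and a number $L_0>0$. There are finitely
many lower polygons with $A_\Omega<L_0$. By Lemma \ref{separate}, we can choose a
finite set $\mathcal N$ of primitive vectors $n\in\Z^2_{>0}$, all with
$h_\Omega(n)>L_0+1$, such that for any two of these polygons
\begin{equation}\label{test}
\Gamma'\not\subset\Gamma\quad\Longrightarrow\quad
h_{\Gamma'}(n)>h_\Gamma(n)\ \text{ for some }n\in\mathcal N .
\end{equation}
Apply Theorem \ref{generators}(a) with $\eps<1/2$ and with $L$ larger than
$L_0+1$ and all the numbers $h_\Omega(n)$, $n\in\mathcal N$. We call the resulting
domain $X$ an \emph{$L_0$-adapted perturbation} of $X_\Omega$. For
$n\in\mathcal N$, the generator $T_n$ is a single embedded orbit $\gamma_n$ in
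$Y=\partial X$. Its action exceeds that of every generator with $A_\Omega<L_0$.

\begin{lemma}\label{linking}
Let $\alpha$ and $\alpha'$ be generators with $A_\Omega<L_0$ and with polygons
$\Gamma$ and $\Gamma'$. Let $\mathcal C$ be a $J$-holomorphic current in
$\R\times Y$ from $\alpha$ to $\alpha'$.

(a) We have $\Gamma'\subset\Gamma$.

(b) For each $n\in\mathcal N$ there is a neighbourhood of $\gamma_n$, independent
of $\alpha$, $\alpha'$ and $\mathcal C$, with the following property. If
$\mathcal C$ passes through $(0,\zeta)$ for some $\zeta$ in this neighbourhood,
then $h_{\Gamma'}(n)<h_\Gamma(n)$.
\end{lemma}

\begin{proof}
Let $n\in\mathcal N$. No edge of $\Gamma$ has normal $n$, because
$h_\Omega(n)>A_\Omega(\Gamma)$. So $n$ attains its maximum on $\Gamma$ at a single
vertex $v=(v_1,v_2)$. An orbit coming from an edge with normal $m$ and the orbit
$\gamma_n$ lie in complementary solid tori of $Y\cong S^3$. Their linking number
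is $n_1m_2$ if the edge comes before $v$, and $n_2m_1$ if it comes after $v$. An
edge of lattice length $d$ with normal $m$ is the vector $d(m_2,-m_1)$. Summing
over the edges, we get
\[
\lk(\alpha,\gamma_n)=n_1v_1+n_2v_2=h_\Gamma(n).
\]
The same holds for $\alpha'$. The current $\mathcal C$ has no end at $\gamma_n$,
so $\R\times\gamma_n$ is not one of its components. By positivity of
intersections,
\[
h_\Gamma(n)-h_{\Gamma'}(n)=\mathcal C\cdot(\R\times\gamma_n)\ge0 .
\]
Together with \eqref{test}, this proves (a).

Suppose that (b) fails. There are finitely many pairs $\alpha,\alpha'$. So for
one pair with $h_{\Gamma'}(n)=h_\Gamma(n)$ there are currents through points
$(0,\zeta_j)$, with $\zeta_j$ converging to a point of $\gamma_n$. By Gromov
compactness for currents \cite[\S5]{Notes}, a subsequence converges to a broken
current from $\alpha$ to $\alpha'$ which meets $\R\times\gamma_n$. The orbit sets
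between its levels have action at most that of $\alpha$, so they do not contain
$\gamma_n$. Hence every level has nonnegative intersection number with
$\R\times\gamma_n$, and one level has positive intersection number. These numbers
add up to $h_\Gamma(n)-h_{\Gamma'}(n)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Preliminary results}

A \emph{chain} is a sequence of lower polygons
$\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_N$ with $|\Gamma_k|=k+1$. We
show that every chain can be realized by the $U$ map.

\begin{lemma}\label{tower}
Let $\Gamma_0\subset\dots\subset\Gamma_N$ be a chain and $X_\Omega$ a convex
toric domain. After an arbitrarily small enlargement of $\Omega$, there is an
$L_0$ such that the following holds for every $L_0$-adapted perturbation with
$\eps$ small enough. The generators $\Gamma_k$ are cycles, and
$U_{\zeta_k}\Gamma_{k+1}=\Gamma_k$ for suitable base points $\zeta_k$.
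\end{lemma}

\begin{proof}
Let $K$ be large, and let $\Gamma$ minimize $A_\Omega$ among lower polygons with
at least $K+1$ lattice points. Comparison with a square gives
$A_\Omega(\Gamma)=O(\sqrt K)$. Since $\Omega$ contains a small square,
$x(\Gamma)$ and $y(\Gamma)$ are $O(\sqrt K)$. On the other hand,
$(x(\Gamma)+1)(y(\Gamma)+1)\ge K+1$. So both $x(\Gamma)$ and $y(\Gamma)$ tend to
infinity with $K$, uniformly over small enlargements of $\Omega$. We fix $K>N$ so
that every minimizer contains $\Gamma_N$.

Add to $\Omega$ generic small multiples of finitely many triangles $T_n$. Since
$A_{T_n}(\Gamma)=h_\Gamma(n)$, Lemma \ref{separate} shows that this can be done
so that the minimizer is unique. Call it $\Gamma_K$. It has exactly $K+1$ lattice
points, for otherwise we could remove one and get another minimizer. By Lemma
\ref{separate}, the given chain extends to a chain ending at $\Gamma_K$.

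Take $L_0>A_\Omega(\Gamma_K)+1$. For the perturbation $X$ we have
$c_K(X)\le A_\Omega(\Gamma_K)$, by Theorem \ref{generators}(b). So the nonzero
class of degree $2K$ is represented by a sum of generators of action at most
$A_\Omega(\Gamma_K)$. By \eqref{index}, each of them has at least $K+1$ lattice
points. If $\eps$ is small, the only possibility is $\Gamma_K$ with all labels
$e$. Thus $\Gamma_K$ is a cycle with nonzero homology class (compare
\cite[\S5]{Beyond}).

We continue by downward induction. Suppose that $\Gamma_{k+1}$ is a cycle with
nonzero class, and let $v$ be its lattice point outside $\Gamma_k$. By
\eqref{test} there is an $n\in\mathcal N$ with
$\langle n,v\rangle=h_{\Gamma_{k+1}}(n)>h_{\Gamma_k}(n)$. Choose a generic
$\zeta_k$ close to $\gamma_n$. By Lemma \ref{linking}, the polygon of any term of
$U_{\zeta_k}\Gamma_{k+1}$ lies in $\Gamma_{k+1}$ and does not contain $v$. So it
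lies in $\Gamma_k$. The term has index $2k$, so by \eqref{index} it is
$\Gamma_k$ with all labels $e$. As $U$ is an isomorphism on homology,
$U_{\zeta_k}\Gamma_{k+1}=\Gamma_k$, and this is a cycle with nonzero class.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obstruction}
Suppose that $P(a,1)\preceq X_\Omega$. Let $\Gamma_0\subset\dots\subset\Gamma_N$
be a chain with $A_\Omega(\Gamma_N)<N$. Then
\[
a\le\max_{1\le k\le N}\big(A_\Omega(\Gamma_k)-k+1\big).
\]
\end{proposition}

\begin{proof}
Assume the contrary. Replace $\Omega$ by $\lambda\Omega$ with $\lambda>1$ close
to $1$, and enlarge it as in Lemma \ref{tower}. We can do this so that, for some
$\eta>0$,
\[
A_\Omega(\Gamma_k)<a+k-1-2\eta\quad(1\le k\le N),\qquad
A_\Omega(\Gamma_N)<N-2\eta .
\]
Let $X_+$ be a perturbation of $X_\Omega$ as in Lemma \ref{tower}, and let $X_-$
be an $(a+N+1)$-adapted perturbation of $P(a,1)$. We take $\eps<\eta$ for both,
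and so small that $X_-$ embeds in the interior of $X_+$.

Put $L_k=a+k-1-\eta$. For $1\le k\le N$, the cycle $\Gamma_k$ has action less
than $L_k$, so we can define
\[
\tau_k=\Phi[\Gamma_k]\in ECH^{L_k}(Y_-).
\]
By Lemma \ref{tower} and Theorem \ref{cobordism}, $U\tau_1=[\emptyset]$, and
$U\tau_{k+1}$ is the image of $\tau_k$ in $ECH^{L_{k+1}}(Y_-)$.

Let $0\le k\le N$. Consider a generator $\alpha$ for $Y_-$ of action less than
$L_{k+1}$, and suppose that there is a holomorphic current from $\alpha$ to
$e_k$. By Lemma \ref{linking}(a), its polygon $\Gamma$ contains the segment
$e_k$. By \eqref{polyaction}, $x(\Gamma)+a\,y(\Gamma)<a+k$. Hence $\alpha=e_j$ for
some $j$, as in section \ref{sec:example}. Since $e_j$ has index $2j$, we draw two
conclusions.
\begin{itemize}
\item[-] In action less than $L_{k+1}$, no boundary contains $e_k$. So the
coefficient of $e_k$ defines a linear map $\kappa_k:ECH^L(Y_-)\to\Z/2$ for each
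$L\le L_{k+1}$, compatible with increasing $L$.
\item[-] In action less than $L_{k+1}$, the only generator whose image under
$U_\zeta$ can contain $e_k$ is $e_{k+1}$. So for $k<N$ and
$\tau\in ECH^{L_{k+1}}(Y_-)$, the equality $\kappa_k(U\tau)=1$ implies
$\kappa_{k+1}(\tau)=1$.
\end{itemize}
We have $\kappa_0(U\tau_1)=1$, and $\kappa_k(U\tau_{k+1})=\kappa_k(\tau_k)$ for
$1\le k<N$. By induction, $\kappa_N(\tau_N)=1$.

But the cycle $\Gamma_N$ has action less than $N-\eta$, so $\tau_N$ is
represented by a cycle of action less than $N-\eta$. Such a cycle cannot contain
$e_N$, whose action exceeds $N-\eta$. This is a contradiction.
\end{proof}

It is convenient to allow several lattice points to be added at once.

\begin{corollary}\label{steps}
Suppose that $P(a,1)\preceq X_\Omega$. Let
$\{0\}=S_0\subsetneq S_1\subsetneq S_2\subsetneq\cdots$ be lower polygons, and put
\[
d_i=A_\Omega(S_i)-|S_{i-1}|+1 .
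\]
If $d_i\to-\infty$, then $a\le\max_i d_i$.
\end{corollary}

\begin{proof}
Refine the sequence to a chain by Lemma \ref{separate}. If
$S_{i-1}\subsetneq\Gamma_k\subset S_i$, then $k\ge|S_{i-1}|$, and so
$A_\Omega(\Gamma_k)-k+1\le d_i$. In particular $A_\Omega(\Gamma_N)<N$ for large
$N$, and Proposition \ref{obstruction} applies.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $a\le I+Qs$, the embedding is given by Proposition \ref{construction}.
Conversely, suppose that $P(a,1)\preceq X_\Omega$, where $\Omega=\Lambda[s]$ and
$s\ge\max(Q,B/2)$. Let $V=\area(\Lambda)$. By Pick's formula,
\begin{equation}\label{pick}
V+1=I+B/2,\qquad 2V-|\Lambda|+2=I .
\end{equation}
For an integer $m\ge0$, let $\Lambda[m]^-$ be the convex hull of the lattice
points of $\Lambda[m]$ with $y\le Q-1$. The top side of $\Lambda[m]$ contains
$m+1$ lattice points, so
\[
|\Lambda[m]|=|\Lambda|+(Q+1)m,\qquad |\Lambda[m]^-|=|\Lambda|-1+Qm .
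\]
By \eqref{mixed},
\[
A_\Omega(\Lambda[m])=2V+Qm+Qs,\qquad
A_\Omega(\Lambda[m]^-)\le2V+Qm+(Q-1)s .
\]
We apply Corollary \ref{steps} to a sequence built in four stages, omitting
repetitions. The idea is to postpone the top row of lattice points. It then
supplies many points at no extra action, and these pay for all the later steps.

\emph{Stage 1.} Take the convex hulls of the lattice points of $t\Lambda$, for
$0\le t<1$, and then $\Lambda[0]^-$. For each step of this stage there is a
$t\le1$ such that $S_i\subset t\Lambda$, while $S_{i-1}$ contains the lattice
points of $t'\Lambda$ for all $t'<t$. A lower set is covered by the unit squares
whose lower left corners are its lattice points. Hence $|S_{i-1}|\ge Vt^2$. Since
$y(S_i)\le Q-1$,
\[
d_i\le2Vt+(Q-1)s-Vt^2+1\le V+1+(Q-1)s=I+B/2+(Q-1)s .
\]

\emph{Stage 2.} Pass from $\Lambda[m]^-$ to $\Lambda[m+1]^-$, for $0\le m<Q$.
Here
\[
d_i\le2V+Q(m+1)+(Q-1)s-(|\Lambda|-1+Qm)+1=I+Q+(Q-1)s .
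\]

\emph{Stage 3.} Pass from $\Lambda[Q]^-$ to $\Lambda[Q]$. Here
\[
d_i=2V+Q^2+Qs-(|\Lambda|-1+Q^2)+1=I+Qs .
\]

\emph{Stage 4.} Pass from $\Lambda[m]$ to $\Lambda[m+1]$, for all $m\ge Q$. Here
\[
d_i=2V+Q(m+1)+Qs-|\Lambda|-(Q+1)m+1=I+Qs-(m-Q+1).
\]

Since $s\ge\max(Q,B/2)$, every $d_i$ is at most $I+Qs$. Also $d_i\to-\infty$.
Therefore $a\le I+Qs$.

It remains to treat the triangle $\Lambda$ with vertices $(0,0)$, $(P,0)$,
$(0,Q)$, where $P$ and $Q$ are coprime, and $s\ge1$. Here $I=(P-1)(Q-1)/2$. Order
the lattice points with $x\ge0$ and $0\le y\le Q$ by their \emph{level} $Qx+Py$,
putting the lower point first in case of a tie. Let $S_k$ be the convex hull of
the first $k+1$ points, and $l_k$ the level of the last of them. Then $S_k$ is a
lower polygon with $k+1$ lattice points, and
\[
d_k=l_k-k+1+s\,y(S_k).
\]
The number $l_k-k$ counts the levels skipped so far, minus the number of
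repetitions so far. By Sylvester's count of the gaps of the semigroup generated
by $P$ and $Q$, exactly $I$ levels are ever skipped. The repetitions occur at the
points $(x,Q)$, each of which has the same level as $(x+P,0)$.

Before $(0,Q)$ is added we thus have $d_k\le I+1+(Q-1)s\le I+Qs$. From then on
$l_k-k\le I-1$, so again $d_k\le I+Qs$. There are infinitely many repetitions, so
$d_k\to-\infty$, and Corollary \ref{steps} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{osc}}\label{sec:osc}

Write $\Omega_0=\{0\le y\le q,\ 0\le x\le f(y)\}$ and $V=\area(\Omega_0)$. The
function $f$ is concave and continuous, hence absolutely continuous, with
$f(0)=p$ and $f(q)=0$. Its derivative takes each rational value at most once, so
it is irrational almost everywhere. Put $t=1/w$ and $n=\lfloor tq\rfloor$. After
rescaling by $t$, the statement to be proved is
\begin{equation}\label{goal}
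\ell_{t\Omega}(1)=Vt^2-\frac{p+q}{2}\,t+nts+o(t).
\end{equation}

\begin{lemma}\label{count}
As $t\to\infty$, uniformly in $\sigma\ge0$,
\[
|(t\Omega_0)[\sigma]|=Vt^2+\frac{p+q}{2}\,t+(n+1)\sigma+o(t).
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\sum_{j=0}^n\big(tf(j/t)+\sigma\big)+\sum_{j=0}^n\big(1-\{tf(j/t)+\sigma\}\big).
\]
By Euler's summation formula,
\[
\sum_{j=0}^nf(j/t)=tV+\frac p2+\int_0^q\big(\{ty\}-\tfrac12\big)f'(y)\,dy ,
\]
and the integral tends to zero because $f'$ is integrable. So it suffices to show
that the numbers $tf(j/t)$, $0\le j\le n$, become equidistributed modulo $1$. The
second sum is then $qt/2+o(t)$, uniformly in $\sigma$.

We use Weyl's criterion. Fix integers $h\ne0$ and $M\ge1$. Up to an error
$O(M/t)$, the sum $t^{-1}\sum_je^{2\pi ihtf(j/t)}$ equals
\[
\int_0^{q-M/t}\frac1M\sum_{m=0}^{M-1}
e^{2\pi ihtf((\lfloor ty\rfloor+m)/t)}\,dy .
\]
Wherever $f$ is differentiable, the modulus of the integrand tends, as
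$t\to\infty$, to $|M^{-1}\sum_me^{2\pi ihmf'(y)}|$. This in turn tends to zero as
$M\to\infty$ whenever $f'(y)$ is irrational. Dominated convergence finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
For the lower bound, let $\Lambda_t$ be the convex hull of the lattice points of
$t\Omega_0$. It has height $n$, and $\Lambda_t[ts]\subset t\Omega$.

We claim that the upper boundary of $\Lambda_t$ contains $o(t)$ lattice points.
Divide it into primitive segments, and fix $M$. There are $O(t/M)$ segments
longer than $M$. The others have finitely many directions. The edge of
$\Lambda_t$ in each of these directions has length $o(t)$, because
$t^{-1}\Lambda_t$ converges to $\Omega_0$, whose upper boundary contains no
segment in that direction. As $M$ is arbitrary, the claim follows.

There are $(p+q)t+O(1)$ lattice points of $\Lambda_t$ on the axes. By Lemma
\ref{count}, the polygon $\Lambda_t$ therefore has $Vt^2-(p+q)t/2+o(t)$ interior
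lattice points. Proposition \ref{construction} gives the lower bound in
\eqref{goal}.

For the upper bound, apply Corollary \ref{steps} to $t\Omega=(t\Omega_0)[ts]$.
Take the convex hulls of the lattice points of $u\Omega_0$, for $0\le u\le t$, and
then of $(t\Omega_0)[\sigma]$, for $\sigma\ge0$. All these polygons have height at
most $n$.

Fix $\rho<(p+q)/2$. By Lemma \ref{count}, there is a constant $C$ with
$|u\Omega_0|\ge Vu^2+\rho u-C$ for all $u\ge0$. So a step occurring at the
parameter $u$ has
\[
d_i\le2Vtu+nts-Vu^2-\rho u+C+1\le Vt^2-\rho t+nts+O(1),
\]
where we have maximized over $u$. For a step occurring at the parameter $\sigma$,
equation \eqref{mixed} gives $A_{t\Omega}(S_i)\le2Vt^2+tq\sigma+nts$. By Lemma
\ref{count},
\[
d_i\le Vt^2-\frac{p+q}{2}\,t+nts-(n+1-tq)\sigma+o(t).
\]
Since $n+1>tq$, the term in $\sigma$ is nonpositive, and it tends to $-\infty$ as
$\sigma\to\infty$ for each fixed $t$. Corollary \ref{steps} applies, and letting
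$\rho\to(p+q)/2$ gives the upper bound in \eqref{goal}.
\end{proof}

\end{document}
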